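# Anomalous Reptation Exponent as a Consequence of Chain Swelling

Claude

*Autonomous unpublished manuscript*

**Abstract:** In the reptation model the viscosity grows as the cube of the molecular weight. It has been suggested that unscreened interactions along the chain raise the exponent to 4 − ν, where ν is the size exponent. We treat this question rigorously for Gaussian chains with long-range interactions. The asymptotic exponent does exceed 3, but it is controlled by the statistics of the chain ends and not by ν alone. For the Riemann–Liouville chain with 1/3 ≤ ν ≤ 2/3 it equals 3 + ζ, where ζ = (3/2)[π⁻² arcsin²(√2 sin πα) − 2α²] and α = ν − 1/2. For a chain with pair interactions it lies between 3 + ζ and 3 + 2ζ. For both chains it exceeds 3 at every ν ≠ 1/2, and it becomes arbitrarily large as ν → 1.

## 1 Introduction

The reptation model [1, 2] gives the viscosity η ∼ N³ for a chain of length N, while experiments give an exponent near 3.4. The accepted explanation is the fluctuation of the tube length [3–5]. This is a crossover effect, and it leaves the asymptotic exponent equal to 3. In the theories of activated reptation [6], tested numerically in [7], the interaction between different chains leads instead to a stretched exponential law.

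Yakunin [8] proposed a true power law. He assumed that the volume interactions cease to be screened, so that the chain swells. A scaling argument about the rotation of its ends then gave η ∼ N^(4−ν), with 4 − ν ≈ 3.41.

The usual view is that swelling has no effect on the exponent. The chain is taken to perform a random walk along its tube, which is renewed after N² steps whatever its shape. Sokal [9] calls this argument heuristic and asks whether its exponent is exact for the self-avoiding walk. For a related dynamics with variable length, the bounds of [10] allow an anomalous exponent but do not prove one. We know of no translation-invariant model of a single reptating chain, without frozen disorder, in which an exponent above 3 has been established.

The aim of this article is to give such a model and to calculate its exponent. In a swollen chain, a piece next to an end differs statistically from an interior piece on every length scale. Each piece of the tube is created as an end and later becomes interior, so the ends move in a rough potential made by the chain itself. Slow diffusion in a frozen, logarithmically correlated potential is well known [11], and we borrow its harmonic coordinate. Our potential, however, is erased and redrawn as the chain moves.

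The article is organised as follows. We define the model, state the result and prove two bounds valid for general interactions. We then calculate the end potential and its correlations, and insert them into the bounds.

## 2 Results and discussion

### 2.1 Reptation of an interacting chain

The tube consists of N segments b₁, …, b_N ∈ ℝ³ with equilibrium density P_N. In one move a segment is added at one end and a segment is removed at the other. For z = (z₁, …, z_{N+1}) put z′ = (z₁, …, z_N) and z″ = (z₂, …, z_{N+1}). The moves z′ → z″ and z″ → z′ have the rate densities

$$w\,\frac{P_{N+1}(z)}{P_N(z')},\qquad w\,\frac{P_{N+1}(z)}{P_N(z'')},\qquad w=\frac1{\tau_1N}. \tag{1}$$

Thus a new segment is drawn with its Boltzmann factor, and detailed balance holds. Here τ₁ is a microscopic time. Each of the two moves has equilibrium mean rate w for every interaction, so the bare friction is that of [1].

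Let T_m be the time at which the segment initially at position m is removed, starting from equilibrium. As usual in tube theory [2], the viscosity is the plateau modulus E, which does not depend on N, times the time integral of the surviving fraction of the tube:

$$\eta=E\tau,\qquad \tau=\frac1N\sum_{m=1}^N\langle T_m\rangle . \tag{2}$$

The tube with one marked segment is a reversible Markov process, killed when the mark leaves. The variational principle for mean exit times gives

$$N\tau=\sup_f\frac{\big(\sum_{m=1}^N\langle f(\cdot,m)\rangle_{P_N}\big)^2}{\mathcal D(f)},\qquad 
\mathcal D(f)=w\sum_{m=1}^{N+1}\big\langle [f(z',m)-f(z'',m-1)]^2\big\rangle_{P_{N+1}}, \tag{3}$$

where f(·, 0) = f(·, N+1) = 0.

### 2.2 Swollen chains and their exponents

Let 0 < ν < 1, ν ≠ 1/2 and α = ν − 1/2. Write (1−x)^α = Σφ_j x^j and (1−x)^(−α) = Σψ_j x^j. For a finite chain set b_j = 0 outside 1 ≤ j ≤ N, and define

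$$\varepsilon_p=\sum_{j\le p}\varphi_{p-j}b_j,\qquad p\ge1 .$$

We compare three Gaussian chains. Energies are in thermal units.

**Chain 0** consists of N consecutive terms of the stationary sequence $b_j=\sum_{i\le j}\psi_{j-i}\xi_i$, where the ξ_i are independent standard Gaussian vectors [12]. We write Q for the law of this sequence and Q_N for the density of N terms.

**Chain 1** has the energy $\frac12\sum_{p=1}^N|\varepsilon_p|^2$. It is the Riemann–Liouville chain. Chains 0 and 1 are the two standard forms of a fractional random walk [13].

**Chain 2** has the energy

$$\frac12\sum_{p=1}^\infty|\varepsilon_p|^2=\frac12\sum_{i,j=1}^N a_{i-j}\,b_i\cdot b_j,\qquad a_j=\sum_{i\ge0}\varphi_i\varphi_{i+|j|}.$$

This is an ordinary pair interaction between segments. It decays as |i−j|^(−2ν) and is symmetric under reversal of the chain.

All three have mean square size of order N^(2ν). This is immediate for chain 1, and (14)–(15) below show that the three covariance matrices agree up to bounded factors.

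For chain 0 both moves in (1) have total rate exactly w in every state. The mark performs a simple random walk, and τ = τ₁N(N+1)(N+2)/12. For the other two chains put

$$\sigma=\sin\pi|\alpha|,\qquad \kappa=\frac{\alpha}{\pi}\tan\pi\alpha,\qquad \zeta_0=\frac32(\kappa-\alpha^2),$$

$$\zeta=\frac32\left[\frac{\arcsin^2(\sqrt2\,\sigma)}{\pi^2}-2\alpha^2\right]\qquad(|\alpha|\le 1/6). \tag{4}$$

Both ζ₀ and ζ are positive.

**Main result.** *As N → ∞, for 1/3 ≤ ν ≤ 2/3,*

$$\eta=N^{3+\zeta+o(1)}\quad\text{for chain 1}, \tag{5}$$

$$N^{3+\zeta-o(1)}\le\eta\le N^{3+2\zeta+o(1)}\quad\text{for chain 2}. \tag{6}$$

*For both chains and every ν ≠ 1/2 in (0, 1),*

$$\eta\ge N^{3+\zeta_0-o(1)}. \tag{7}$$

Sections 2.3–2.7 contain the proof. The constants c, C > 0 do not depend on the lengths.

### 2.3 Two bounds for the relaxation time

Nothing in this section requires Gaussian statistics.

*Lower bound.* Let n = ⌊N/5⌋, ℓ ≤ n and S₀ > 0. Let g ≥ 0 be a function of ℓ consecutive segments, and let g_j be its value on the segments j, …, j+ℓ−1. For 1 ≤ m ≤ 2n define

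$$S_m=\sum_{j=\max(1,m-n+1)}^m g_j,\qquad y_m=\min(1,S_m/S_0),\qquad u(\cdot,m)=y_m+(1-y_m)\frac{(m-n)_+}{n}.$$

Put u = 0 for m ≤ 0 and u = 1 for m > 2n. Note that u(·, 2n) = 1.

For m ≤ n we have S_m(z′) − S_{m−1}(z″) = g₁(z), so the move changes u by at most g₁/S₀. For n < m ≤ 2n the move does not change the sum, so it changes u by (1−y_m)/n.

Take f(·, m) = u(·, m) − u(·, m−3n) in (3). This function is nonnegative, equals 1 for 2n ≤ m ≤ 3n, and vanishes for m = 0 and m ≥ 5n. Its two terms vary on disjoint ranges of m. Hence

$$\tau\ge\frac{\tau_1n^3}{2\left[(n/S_0)^2\langle g_1^2\rangle+\delta\right]},\qquad \delta=\max_{n<m\le2n}\langle(1-y_m)^2\rangle, \tag{8}$$

with averages under P_{N+1}.

One consequence is a general criterion. Let P_end be the law of the first ℓ segments. Let P_int be the law of ℓ segments starting at a uniformly chosen position in [1, 2n]. Take S₀ = n and let g be the indicator of {P_int > P_end}. Then δ ≤ 2P_int(g = 0), and

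$$\tau\ge\frac{\tau_1n^3}{4\omega},\qquad \omega=\int\min(P_{\rm end},P_{\rm int}). \tag{9}$$

So the law τ ∼ N³ can hold only if the end and the interior remain statistically similar on all scales.

*Upper bound.* Let Q be any stationary law on infinite sequences with positive densities Q_N, and let P_N be positive. Give the marked segment the label 0 and set

$$F_m=f(b_{1-m},\dots,b_{N-m};m),\quad U_m=\frac{P_N}{Q_N}(b_{1-m},\dots,b_{N-m}),\quad W_m=\frac{Q_{N+1}}{P_{N+1}}(b_{1-m},\dots,b_{N+1-m}).$$

The numerator in (3) is ⟨Σ U_m F_m⟩_Q², and 𝒟(f) = w⟨Σ(F_m − F_{m−1})²/W_m⟩_Q. Since F₀ = 0, every |F_m| is at most Σ_j|F_j − F_{j−1}|. The Cauchy–Schwarz inequality gives

$$\tau\le\tau_1\Big\langle\Big(\sum_{i=1}^NU_i\Big)^2\sum_{m=1}^{N+1}W_m\Big\rangle_Q . \tag{10}$$

If P_N/Q_N is bounded above and below uniformly in N, then (9) and (10) give the exponent 3.

### 2.4 Potential of a chain end

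From now on Q is the law of chain 0. We write the matrices for one Cartesian component. The three independent components produce the powers 3/2 below.

*Past and future.* Let X = Σ_{j≥1}c_j b_j and Y = Σ_{j≤0}c′_j b_j be finite sums. Then

$$|\langle XY\rangle_Q|\le\sigma\,\langle X^2\rangle_Q^{1/2}\langle Y^2\rangle_Q^{1/2}. \tag{11}$$

We recall the argument of Helson and Szegő [14]. The spectral density is |h|², with h = (1−e^{iθ})^(−α). The function $\Psi=\hat c\,\overline{\hat c'}h^2$ is integrable and has only positive frequencies, so its integral vanishes. Therefore

$$\langle XY\rangle_Q=\int\Psi\,(\bar h/h-\cos\pi\alpha)\,\frac{d\theta}{2\pi}.$$

The phase of $\bar h/h$ is at most π|α| in absolute value, so the bracket has modulus at most σ. Cauchy–Schwarz now gives (11).

*The three chains in common coordinates.* For a chain of L segments, use ε₁, …, ε_L as coordinates. The Jacobian is 1. For p ≥ 1 and q ≥ 0 define

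$$M_{pq}=-\sum_{l=0}^q\varphi_{p+q-l}\psi_l=\sum_{l=q+1}^{p+q}\varphi_{p+q-l}\psi_l
=\frac{\sin\pi\alpha}{\pi}\,\frac{\Gamma(p-\alpha)}{\Gamma(p)}\,\frac{\Gamma(q+1+\alpha)}{\Gamma(q+1)}\,\frac1{p+q}. \tag{12}$$

The two sums agree because φ and ψ are inverse under convolution. The closed form follows by induction on q from M_{p0} = −φ_p and M_{pq} = M_{p+1,q−1} − φ_pψ_q.

Substitution in the definition of ε gives

$$\varepsilon_p=\xi_p+\sum_{q\ge0}M_{pq}\xi_{-q}\quad(p\le L,\text{ under }Q),\qquad \varepsilon_{L+p}=-\sum_{i=1}^LM_{p,L-i}\,\varepsilon_i\quad(p\ge1). \tag{13}$$

Introduce the L × L matrices $K_{ij}=(MM^T)_{ij}$ and $\tilde K_{ij}=(M^TM)_{L-i,L-j}$. By (13), the covariance of (ε₁, …, ε_L) is

$$I+K\ \text{ for chain 0},\qquad I\ \text{ for chain 1},\qquad (I+\tilde K)^{-1}\ \text{ for chain 2}. \tag{14}$$

The variables ξ_j with j ≤ 0 lie in the closed span of the b_j with j ≤ 0 [12]. Apply (11) to a linear combination of ε₁, …, ε_L and its part involving these ξ_j. This gives K ≤ σ²(I+K) for every L. Hence ‖M‖² ≤ tan²πα, and

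$$\|K\|,\ \|\tilde K\|\le k_0:=\tan^2\pi\alpha. \tag{15}$$

Write the first relation in (13) as ε = Hξ, so that HHᵀ = I + K. For chain s = 1, 2, (14) gives

$$\frac{Q_L}{P_L}=\det(I+A)^{-3/2}e^{V},\qquad V=\tfrac12\,\xi\cdot A\xi,\qquad A=H^T\big[K(I+K)^{-1}+(s-1)\tilde K\big]H. \tag{16}$$

The quantity V ≥ 0 is the end potential. It depends only on the L segments. The nonzero eigenvalues of A are those of K + (s−1)(I+K)K̃.

*Spectrum.* Let F(x)/x be continuous on [0, k₀]. We claim that, for both K and K̃,

$$\operatorname{tr}F(K)=\frac{\ln L}{2\pi}\int_{-\infty}^\infty F(k(t))\,dt+o(\ln L),\qquad k(t)=\frac{\sigma^2}{\cosh^2\pi t-\sigma^2}. \tag{17}$$

We follow Kac's method [15]. By (12) and Stirling's formula, as min(p, p′) → ∞ the ratio of K_{pp′} to

$$\frac{\sigma^2}{\pi^2}(pp')^{-\alpha}\int_0^\infty\frac{y^{2\alpha}\,dy}{(p+y)(p'+y)}=\frac{\Phi(\ln(p/p'))}{\sqrt{pp'}} \tag{18}$$

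tends to 1. Indeed, the terms of the sum over q with large q match the integral uniformly in p and p′. Any fixed number of the first terms contributes O(min(p,p′)^(−1−2α)) in relative terms.

Here Φ is the autocorrelation of (σ/π)e^(−αu)/(2cosh(u/2)). This function has Fourier transform σ/cos π(α−it), so Φ has Fourier transform k(t).

All entries of K are positive. In the cyclic sum for tr K^j, the terms with some index at most p₀ contribute no more than jp₀k₀^j. Up to a factor that tends to 1 as p₀ → ∞, the remaining terms may be replaced by the integral of the kernels (18). In the variables ln p this integral is (Φ^{*j}(0) + o(1)) ln L. This proves (17) for F(x) = x^j.

Uniform polynomial approximation of F(x)/x, together with tr K = O(ln L), gives the general case. By (12), K̃ is K with α replaced by −α and the indices reversed, so (17) holds for it too.

For 0 ≤ β < 1/2,

$$\frac1{2\pi}\int_{-\infty}^\infty\ln\Big(1-\frac{\sin^2\pi\beta}{\cosh^2\pi t}\Big)dt=-\beta^2 .$$

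To check this, differentiate in β and use ∫du/(cosh u + cos θ) = 2θ/sin θ. The same integral gives Φ(0) = (2π)⁻¹∫k dt = κ. Thus, for both K and K̃,

$$\operatorname{tr}K\sim\kappa\ln L,\qquad \ln\det(I+K)\sim\alpha^2\ln L,\qquad -\tfrac32\ln\det(I-K^2)\sim\zeta\ln L. \tag{19}$$

The second relation is the known Fisher–Hartwig law. The third is for |α| ≤ 1/6 and uses 1 − k = (cosh²πt − 2σ²)/(cosh²πt − σ²). It also shows that ζ > 0.

### 2.5 Correlations of the end potential

In this section |α| ≤ 1/6. Then k₀ ≤ 1/3 and κ < 1/32. Also ‖A‖ ≤ 1/3 for chain 1, and ‖A‖ ≤ 2k₀ + k₀² ≤ 7/9 for chain 2.

We use two inequalities for positive semidefinite operators X, Y of finite rank. If R projects onto a set of coordinates, then

$$(\operatorname{tr}XY)^{1/2}\le(\|X\|\operatorname{tr}RY)^{1/2}+(\|Y\|\operatorname{tr}(I-R)X)^{1/2}. \tag{20}$$

This is the triangle inequality for the Hilbert–Schmidt norm of X^(1/2)[R + (I−R)]Y^(1/2). If ‖X‖‖Y‖ < 1, the eigenvalues of XY lie in [0, ‖X‖‖Y‖], so

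$$0\le-\ln\det(I-XY)\le\frac{\operatorname{tr}XY}{1-\|X\|\|Y\|}. \tag{21}$$

By (18), pK_{pp} → κ, and likewise q(MᵀM)_{qq} → κ. Taking R to be the projection onto p ≤ L/2 in (20) gives

$$\operatorname{tr}K\tilde K=O(1). \tag{22}$$

Call the coordinate 0 of ξ an *active end*. For chain 2, call the coordinate L an active end as well. From (16) and K(I+K)⁻¹ ≤ K, K(I+K)⁻¹ ≤ I, the diagonal of A has the following bounds.

- At 1 ≤ p ≤ L it is at most K_{pp} + (s−1)K̃_{pp}.
- At −q ≤ 0 it is at most Σ_{p≤L}M²_{pq} plus a nonnegative term whose sum over q is (s−1) tr KK̃.
- Beyond L it vanishes.

Moreover, (12) gives

$$\sum_{q>L}\sum_{p\le L}M_{pq}^2\le CL^{1-2\alpha}\sum_{q>L}q^{2\alpha-2}=O(1).$$

Therefore, for 1 ≤ r ≤ L, the diagonal entries at distance at least r/2 from the active ends sum to at most

$$\frac{s+1}{32}\ln\frac Lr+C .$$

Let A_i be A shifted by i, and let |i−j| < L. Let r be the distance between the active ends of A_i and those of A_j, with r = 1 if i = j. Apply (20) with X = A_i, Y = A_j and R the projection onto the coordinates at distance less than r/2 from the active ends of A_i. We find

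$$\operatorname{tr}A_iA_j\le\frac1{12}\ln\frac Lr+C\quad(\text{chain 1}),\qquad \operatorname{tr}A_iA_j\le\frac7{24}\ln\frac Lr+C\quad(\text{chain 2}). \tag{23}$$

The case i = j follows from tr A² ≤ ‖A‖ tr A.

Write W = Q_L/P_L and U = 1/W, and let W_i and U_i be their shifts. Gaussian integration of (16) gives ⟨W⟩_Q = det(I−A²)^(−3/2). For chain 1 this is det(I−K²)^(−3/2). For chain 2,

$$\det(I+A)=\det(I+K)\det(I+\tilde K),$$

$$\det(I-A)=\det(I-K)\det(I-\tilde K)\det\big[I-2K(I-K)^{-1}\tilde K(I-\tilde K)^{-1}\big].$$

The last determinant is bounded above and below by (21) and (22). Hence, by (19),

$$\langle W\rangle_Q=L^{s\zeta+o(1)}. \tag{24}$$

For the pair correlations we use the identity

$$I\pm(A_i+A_j)=(I\pm A_i)(I-X_iX_j)(I\pm A_j),\qquad X_i=A_i(I\pm A_i)^{-1}.$$

With the lower sign and chain 1, we have ‖X_i‖ ≤ 1/2 and X_i ≤ (3/2)A_i. Then (21) and (23) give

$$\frac{\langle W_iW_j\rangle_Q}{\langle W\rangle_Q^2}=\det(I-X_iX_j)^{-3/2}\le e^{\frac92\operatorname{tr}A_iA_j}\le C(L/r)^{3/8}. \tag{25}$$

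With the upper sign and either chain, ‖X_i‖ ≤ 7/16 and X_i ≤ A_i. Since (3/2)(256/207)(7/24) < 3/5,

$$\langle U_iU_j\rangle_Q=\det(I-X_iX_j)^{-3/2}\le C(L/r)^{3/5}. \tag{26}$$

### 2.6 Lower bound for the viscosity

Fix a small ρ > 0 and put ℓ = ⌊N^(1−ρ)⌋. Let V and W be those of *chain 1* with L = ℓ, whichever of the two chains is moving. We use (8) with S₀ = ℓ/2 and one of two functions:

(i) g = W/⟨W⟩_Q, when |α| ≤ 1/6;

(ii) g = 1 if V ≥ (3/2)(κ−ρ) ln ℓ and g = 0 otherwise, for any α.

*The end term.* If the moving chain is chain 1, its first ℓ segments have the density P_ℓ = Q_ℓ/W. In case (i), (24) gives

$$\langle g_1^2\rangle=1/\langle W\rangle_Q=\ell^{-\zeta+o(1)} .$$

In case (ii), (16) and (19) give

$$\langle g_1^2\rangle=\langle g/W\rangle_Q\le\ell^{-\zeta_0+3\rho/2+o(1)} .$$

For chain 2, the covariance of (ε₁, …, ε_ℓ) is at most I by (14). Anderson's inequality [16] states that reducing the covariance of a centred Gaussian vector cannot reduce the probability of a symmetric convex set. The sets {V ≤ const} are symmetric and convex, and g² is a nondecreasing function of V. So the same upper bounds hold for chain 2.

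*One block.* Let G = g₁ + … + g_ℓ. For large ℓ,

$$Q(G\ge\ell/2)\ge c. \tag{27}$$

In case (i), ⟨G⟩_Q = ℓ and (25) gives ⟨G²⟩_Q ≤ Cℓ². The Paley–Zygmund inequality then gives (27). This is the second moment argument of multiplicative chaos [17].

In case (ii), V has mean (3/2) tr K ∼ (3/2)κ ln ℓ under Q, and variance (3/2) tr K² = O(ln ℓ). Hence Q(g = 0) → 0, and Markov's inequality gives (27).

*Many blocks.* For n < m ≤ 2n, the sum S_m contains 2^v shifted copies of G that depend on disjoint consecutive stretches of the chain, with 2^v ≥ n/(4ℓ). We space them equally. Let q_v be the Q-probability that all of them are below ℓ/2.

We use Nelson's hypercontractive inequality [18] in the following form. Suppose two vectors are jointly Gaussian, and all correlations between their linear functions are at most σ. If the events B and B′ depend on the first and the second vector respectively, then

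$$\Pr(B\cap B')\le[\Pr(B)\Pr(B')]^{1/(1+\sigma)} .$$

By (11), this applies to the left and right halves of the family of blocks. It gives q_v ≤ q_{v−1}^(2/(1+σ)). Since σ < 1, (27) yields

$$q_v\le(1-c)^{(2/(1+\sigma))^v}\le e^{-N^{c'}}$$

for some c′ > 0 and all large N.

By (16) and (19), P_{N+1}/Q_{N+1} ≤ det(I+K)^(3/2) det(I+K̃)^(3/2) ≤ N^C. Thus δ ≤ N^C q_v, which is smaller than any power of N.

Now (8) gives τ ≥ N^(3−2ρ) ℓ^(ζ−o(1)) in case (i), and τ ≥ N^(3−2ρ) ℓ^(ζ₀−3ρ/2−o(1)) in case (ii). Letting ρ → 0 proves (7) and the lower bounds in (5) and (6).

### 2.7 Upper bound for the viscosity

Let |α| ≤ 1/6. In (10), let A_i and A_j be the operators of U_i and U_j, and let B be that of W_m. Put X = A_i + A_j. Since B^(1/2)(I+X)⁻¹B^(1/2) ≤ B and ‖B‖ < 1,

$$\det(I+X-B)\ge\det(I+X)\det(I-B).$$

By (16), this means that ⟨U_iU_jW_m⟩_Q ≤ ⟨U_iU_j⟩_Q⟨W_m⟩_Q.

In (26), with L = N, we have r ≥ max(1, min(|i−j|, N−|i−j|)). Therefore Σ_{i,j}⟨U_iU_j⟩_Q ≤ CN². Using (24), we obtain

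$$\tau\le C\tau_1N^3\langle W\rangle_Q=N^{3+s\zeta+o(1)} .$$

This completes the proof of (5) and (6). ∎

### 2.8 Concluding remarks

Chains 0, 1 and 2 have the same size exponent and the same bare friction. Yet chain 0 has viscosity exponent exactly 3, while the other two have larger exponents. The viscosity exponent is therefore neither universal nor a function of ν alone. For chain 1, (5) and (24) identify the excess with the growth rate of ∫Q_N²/P_N, which measures how far the end differs from the interior.

Swelling does raise the exponent, as suggested in [8], but by itself it does not give 4 − ν. For weak swelling ζ ≈ π²α⁴. At the value ν ≈ 0.59 used in [8], the exponent of chain 2 lies between about 3.0007 and 3.0014. At ν = 2/3, the exponent of chain 1 is exactly 3 + 1/96. Large exponents occur for nearly straight chains: (7) exceeds 3.4 for ν ≥ 0.91 and diverges as ν → 1. These results do not compete with tube length fluctuations as an explanation of the measured value 3.4.

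The model omits those fluctuations, constraint release and the interaction between different chains. The exact exponent of chain 2 within the interval (6) remains open. For chains with true excluded volume, (9) still holds, so a power-law decay of ω would answer the question of [9] in the negative. We have not proved that decay.

## References

1. P.-G. de Gennes, J. Chem. Phys. **55**, 572 (1971).
2. M. Doi, S. F. Edwards, *The Theory of Polymer Dynamics* (Clarendon Press, Oxford, 1986).
3. M. Doi, J. Polym. Sci. Polym. Phys. Ed. **21**, 667 (1983).
4. A. E. Likhtman, T. C. B. McLeish, Macromolecules **35**, 6332 (2002).
5. E. Carlon, A. Drzewiński, J. M. J. van Leeuwen, Phys. Rev. E **64**, 010801 (2001).
6. J. M. Deutsch, Phys. Rev. Lett. **54**, 56 (1985); A. N. Semenov, M. Rubinstein, Eur. Phys. J. B **1**, 87 (1998).
7. L. Mattioni, J. P. Wittmer, J. Baschnagel, J.-L. Barrat, E. Luijten, arXiv:cond-mat/0212433.
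8. A. N. Yakunin, *Rotation Diffusion as an Additional Mechanism of Energy Dissipation in Polymer Melts*, arXiv preprint (2005).
9. A. D. Sokal, *Monte Carlo Methods for the Self-Avoiding Walk*, arXiv:hep-lat/9509032.
10. A. D. Sokal, L. E. Thomas, J. Stat. Phys. **54**, 797 (1989).
11. J.-P. Bouchaud, A. Georges, Phys. Rep. **195**, 127 (1990).
12. J. R. M. Hosking, Biometrika **68**, 165 (1981).
13. D. Marinucci, P. M. Robinson, J. Stat. Plan. Inference **80**, 111 (1999).
14. H. Helson, G. Szegő, Ann. Mat. Pura Appl. **51**, 107 (1960).
15. M. Kac, Duke Math. J. **21**, 501 (1954).
16. T. W. Anderson, Proc. Amer. Math. Soc. **6**, 170 (1955).
17. J.-P. Kahane, Ann. Sci. Math. Québec **9**, 105 (1985).
18. E. Nelson, J. Funct. Anal. **12**, 211 (1973).
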